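# Semileptonic $B_c$ decays to P-wave charmonia from a dipole sum rule

Claude

*Autonomous unpublished manuscript*

**Abstract.** A sum rule is derived that connects the $B_c\to\chi_{c0},\chi_{c1},\chi_{c2},h_c$ form factors to the recoil derivatives of the $B_c\to J/\psi,\eta_c$ form factors and to the E1 widths of charmonium. It covers all fourteen vector and axial form factors and holds at tree level through relative order $v^2$, where $v$ is the charm quark velocity. No wave function, distribution amplitude, Borel parameter or threshold appears in it. The contribution of higher states is bounded by a Cauchy–Schwarz inequality, and its sign is fixed at leading order for a class of potentials. Published lattice form factors and measured widths give $\mathcal B(B_c\to\chi_{c2}\,l\bar\nu)=(0.20\pm0.06)\%$, about seven times the light-cone sum rule value. The other 1P modes and the $\tau$ modes are also evaluated.

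## 1 Introduction

The $B_c$ meson decays weakly to many charmonium states, and so probes their structure. Its decays to P-wave states also feed the $J/\psi$ samples used to test lepton universality. The $B_c\to J/\psi$ form factors are known from lattice QCD over the whole kinematic range [1, 2]. For the P-wave states there is no lattice calculation so far.

Akan et al. [3] computed the P-wave form factors in light-cone sum rules (LCSR), with quark model distribution amplitudes. Other results come from three-point sum rules [4, 5] and from quark models and Bethe–Salpeter equations [6–9]. For $\chi_{c2}$ the branching ratios of [3] and [6–8] differ by factors of five to eight. Biswas, Nandi and Sahoo [10] recently normalized the NRQCD hard-scattering amplitudes of [11] with data, for $\chi_{c0}$, $\chi_{c1}$ and $h_c$. That calculation is made at $q^2=0$ and needs a parametrization of the $q^2$ dependence. The closest model-independent result is that of Colangelo et al. [12]. They use spin symmetry to express the form factors through a leading universal function and several subleading ones, all of which remain undetermined.

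In this work the form factors themselves are determined, as functions of the recoil, from quantities known independently. The weak current creates the charm quark at a point, so the dipole moment of that quark almost vanishes in the state produced. Inserting intermediate states turns this fact into a sum rule. In charmonium, charge conjugation and Lorentz invariance reduce its weights to measured E1 amplitudes. Relativistic corrections to the wave functions are then contained in the inputs and need not be calculated.

The method has several antecedents. Dipole sum rules from current commutators go back to Cabibbo and Radicati [13]. For heavy-light mesons the analogues are the Bjorken and Uraltsev sum rules and their extensions to finite recoil [14], whose weights are unknown Isgur–Wise functions. In nuclear physics, a single state saturating a sum rule has a transition form factor given by a derivative of the elastic one [15]. To my knowledge the sum rule below, and its use for $B_c$ decays, are new.

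The sum rule is derived in Section 2. Section 3 fixes the inputs and treats the higher states. Decay rates are given in Section 4 and conclusions in Section 5.

## 2 Form Factor Calculation with a Dipole Sum Rule

The decays are governed by

$$H_{eff}=\frac{G_F}{\sqrt2}V_{cb}\,\bar l\gamma_\mu(1-\gamma_5)\nu_l\,(V^\mu-A^\mu).\tag{1}$$

Write $J[\Gamma]=c^\dagger(0)\Gamma b(0)$. The components $V^0,V^j,A^0,A^j$ correspond to $\Gamma=1,\alpha^j,\gamma_5,\Sigma^j$. For a charmonium state $X$, define

$$a_X[\Gamma]=\frac{\langle X|J[\Gamma]|B_c^-\rangle}{\sqrt{MM_X}},\qquad M=m_{B_c}.\tag{2}$$

Everything is evaluated in the charmonium rest frame, where the $B_c$ has four-velocity $(w,\mathbf u)$. Thus $u^2=w^2-1$ and $q^2=M^2+M_X^2-2MM_Xw$.

The charm quark, of mass $m$, is treated in NRQCD [16]. Momenta scale as $mv$, distances as $1/(mv)$ and level spacings as $mv^2$. The recoil is counted as $u\lesssim v$; its physical range is $u\le0.65$. Annihilation of $c\bar c$ is neglected, so the number of $c$ quarks is conserved by the strong interaction. No potential is assumed in the derivation, and the $b$ field is not expanded.

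### 2.1 The operator identity

Let $\varphi$ be the Pauli field of the $c$ quark, $\boldsymbol\pi=-i\nabla-g_s\mathbf A$ and $P_+=(1+\beta)/2$. The Foldy–Wouthuysen transformation [17] gives

$$c=\Omega\varphi,\qquad \Omega=\Big[1+\frac{\boldsymbol\alpha\cdot\boldsymbol\pi}{2m}-\frac{(\boldsymbol\alpha\cdot\boldsymbol\pi)^2}{8m^2}+\dots\Big]P_+ .\tag{3}$$

The dots stand for terms of order $1/m^3$ and for a chromoelectric term of order $1/m^2$. The latter commutes with $\mathbf x$ and drops out below. Since $\Omega^\dagger\Omega=1$, the dipole operator of the $c$ quark is

$$\mathbf D=\int d^3x\,\varphi^\dagger\,\Omega^\dagger\mathbf x\,\Omega\,\varphi=\int d^3x\,\varphi^\dagger\Big(\mathbf x+\frac{\boldsymbol\pi\times\boldsymbol\sigma}{4m^2}\Big)\varphi .\tag{4}$$

The projector $\Lambda=\Omega\Omega^\dagger$ obeys

$$\Lambda=P_++\frac{\boldsymbol\alpha\cdot\boldsymbol\pi}{2m}-\frac{\beta(\boldsymbol\alpha\cdot\boldsymbol\pi)^2}{4m^2}+\dots,\qquad [x^i,\Lambda]=\frac{i\alpha^i}{2m}-\frac{i\beta\pi^i}{2m^2}+O(m^{-3}).\tag{5}$$

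The $B_c^-=b\bar c$ contains no $c$ quark. Hence $J[\Gamma]|B_c^-\rangle$ contains exactly one, with wave function $\Omega^\dagger\delta^3(\mathbf x)$. The operator $D^i$ replaces this wave function by

$$\Omega^\dagger x^i\Lambda\,\delta^3(\mathbf x)=\Omega^\dagger[x^i,\Lambda]\,\delta^3(\mathbf x),$$

because $x^i\delta^3(\mathbf x)=0$. Now use (5), $\Omega^\dagger\beta=\Omega^\dagger+O(1/m)$, and the equation of motion $\int\varphi^\dagger\boldsymbol\pi\varphi=im[H,\mathbf D]\,(1+O(v^2))$. The result is

$$\Big(D^i-\frac{[H,D^i]}{2m}\Big)J[\Gamma]\,|B_c^-\rangle=\frac{i}{2m}\,J[\alpha^i\Gamma]\,|B_c^-\rangle .\tag{6}$$

Relative to the natural size $1/(mv)$ of $\mathbf D$, the contact term on the right is $O(v)$ and the commutator is $O(v^2)$. The omitted tree-level terms are $O(v^3)$.

Radiative corrections to the leading current involve no derivative of $\varphi$, so they do not alter (6) at leading order. The first radiative correction multiplies the contact term and is $O(\alpha_sv)$. It is not computed here and is included in the error estimate.

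### 2.2 The hadronic representation

Project (6) on an S-wave state $S$ at rest and insert a complete set of states. Write $\mathbf D=\int\mathbf x\,n(\mathbf x)$, where $n$ is the $c$ quark density. With nonrelativistic normalization, translation invariance gives for each intermediate state

$$\int\!\frac{d^3p}{(2\pi)^3}\langle S|D^i|X(\mathbf p)\rangle\langle X(\mathbf p)|J|B_c\rangle=i\frac{\partial}{\partial p^i}\Big[\langle S|n(0)|X(\mathbf p)\rangle\langle X(\mathbf p)|J|B_c\rangle\Big]_{\mathbf p=0}.\tag{7}$$

There are two cases.

- For $X=S$, number conservation and parity make the first factor $1+O(\mathbf p^2)$ in the canonical spin basis. The derivative acts on the weak amplitude, and the commutator does not contribute.
- For $X\ne S$, the first factor vanishes at $\mathbf p=0$. The derivative acts on it and defines the transition dipole $D^i_{SX}$. The commutator supplies the factor $1+(M_X-M_S)/2m$.

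The conversion to the amplitudes (2) is a common factor $1/(2\sqrt w)$, up to $O(\mathbf p^2)$. In the two correction terms $2m$ can be replaced by $M_S$, with an error $O(v^3)$. With $\mathbf p=M_S\mathbf u'$, the sum rule is

$$\sum_{X\neq S}M_X\,D^i_{SX}\,a_X[\Gamma]=-i\Delta^i[\Gamma],\qquad \Delta^i[\Gamma]\equiv\frac{\partial a_S[\Gamma]}{\partial u'^i}\bigg|_{\mathbf u'=0}-a_S[\alpha^i\Gamma].\tag{8}$$

All amplitudes are taken at the same $w$. No quark mass remains. The products $\alpha^i\Gamma$ are again vector or axial components, so only the usual S-wave form factors occur.

### 2.3 The weights

Let $\bar{\mathbf D}$ be the operator (4) for the antiquark. Then $2\mathbf D=\mathbf d+\mathbf D_+$, with $\mathbf d=\mathbf D-\bar{\mathbf D}$ and $\mathbf D_+=\mathbf D+\bar{\mathbf D}$.

The $C$-odd part $\mathbf d$ is the electric dipole operator in units of the charm charge. It connects $J/\psi$ to $\chi_{cJ}$ and $\eta_c$ to $h_c$.

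The $C$-even part could connect $J/\psi$ to $h_c$, or $\eta_c$ to $\chi_{c1}$, through the spin–orbit term in (4). Lorentz invariance excludes this at order $v^2$. The quark part of the boost generator is $\frac12\int c^\dagger\{\mathbf x,H_{Dirac}\}c$. Applying (3), and adding the antiquark and the light fields, gives

$$\mathbf K=m\mathbf D_++\int d^3x\,\mathbf x\,h(\mathbf x)+\dots,\tag{9}$$

where $h$ is the NRQCD energy density without rest masses (see also [18]). A Poincaré generator does not connect different hadrons. The inelastic matrix elements of $\mathbf D_+$ therefore equal those of $-\int\mathbf x\,h/m$, which are of relative order $v^2$. At leading order $h$ is spin independent, while both transitions in question change the $c\bar c$ spin. They are thus $O(v^3)$ or smaller.

The remaining 1P weights are fixed by one number for each state:

$$\langle J/\psi,a|d^i|\chi_{cJ}\rangle=\frac{R_{\chi_{cJ}}}{\sqrt3}\,T^{ia},\qquad \langle\eta_c|d^i|h_c\rangle=\frac{R_{h_c}}{\sqrt3}\,e^i .\tag{10}$$

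Here $a$ is the Cartesian polarization of the $J/\psi$. The polarization tensor $T^{ia}$ has unit norm. It is $\delta^{ia}/\sqrt3$ for $J=0$, $\epsilon^{iak}e^k/\sqrt2$ for $J=1$, and symmetric and traceless for $J=2$.

These nine tensors are orthonormal, so contracting (8) with each of them separates the three $\chi_{cJ}$. This gives the main result:

$$\boxed{\;a_X[\Gamma]+\delta a_X[\Gamma]=-iN_X\,T^{*ia}\Delta^{ia}[\Gamma],\qquad N_X=\frac{2\sqrt3}{M_XR_X}\;}\tag{11}$$

For $h_c$, replace $T^{*ia}\Delta^{ia}$ by $e^{*i}\Delta^i$, with $S=\eta_c$.

The remainder comes from the other states $Y$ with the same spin and parity as $X$. Define $R_Y$ as in (10), with $2\mathbf D$ in place of $\mathbf d$. Then

$$\delta a_X=\sum_Y\frac{M_YR_Y}{M_XR_X}\,a_Y .$$

The Cauchy–Schwarz inequality gives

$$|\delta a_X|\le\varepsilon_X\,\eta_X\,|a_X|,\qquad \varepsilon_X^2=\sum_Y\Big|\frac{M_YR_Y}{M_XR_X}\Big|^2,\qquad \eta_X^2=\sum_Y\Big|\frac{a_Y}{a_X}\Big|^2 .\tag{12}$$

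The remainder is not suppressed by a power of $v$. It is small because the 1P states carry nearly all the E1 strength of the ground state.

### 2.4 The fourteen form factors

In the standard velocity basis for $B_c\to J/\psi$ [2], set

$$g=(w+1)h_{A_1},\qquad h_2=h_{A_2},\qquad f=wh_{A_2}+h_{A_3},\qquad g_L=g+u^2h_2 .$$

For an $\eta_c$ at rest, write $a[V^0]=s$ and $a[V^j]=f_\eta u^j$. A prime on a form factor denotes $d/dw$.

Take $\mathbf u$ along $z$. Let $a_t$ and $a_z$ be the time and $z$ components of the current for helicity zero. Let $a_A$ and $a_V$ be the $x$ components of the axial and vector currents for linearly polarized states with $|\lambda|=1$. These are equivalent to the $2+4+4+4$ form factors of [3]. The right side of (11) is evaluated in Appendix A and listed in Table 1.

**Table 1.** The right side of (11) in units of $N_X$. Constant phases are removed, the same one for $a_t$ and $a_z$.

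| $X$ | $a_t$ | $a_z$ | $a_A$ | $a_V$ |
|---|---|---|---|---|
| $\chi_{c0}$ | $\frac{3wf+u^2f'}{\sqrt3}$ | $\frac{u(g_L'+2wh_2+2h_V)}{\sqrt3}$ | – | – |
| $\chi_{c1}$ | $0$ | $\sqrt2\,(wh_V-g)$ | $\frac{u(g'-h_V-wh_2)}{\sqrt2}$ | $\frac{2(wh_V-g)+u^2(h_V'-h_2)}{\sqrt2}$ |
| $\chi_{c2}$ | $\sqrt{\frac23}\,u^2f'$ | $\sqrt{\frac23}\,u(g_L'-wh_2-h_V)$ | $\frac{u(g'-h_V+wh_2)}{\sqrt2}$ | $\frac{u^2(h_V'+h_2)}{\sqrt2}$ |
| $h_c$ | $us'$ | $wf_\eta+u^2f_\eta'$ | $uf_\eta$ | $wf_\eta$ |

At leading order only $ug'$ survives, since $g_L'$ and $s'$ reduce to $g'$. There is then a single universal function, as found in [12], and it is now fixed by the slope of the $J/\psi$ form factor.

Equation (8) can be checked in the two-body nonrelativistic theory, with arbitrary wave functions and relative variables $\mathbf r,\mathbf p$. There $\mathbf D$ acts as $\mathbf r/2$ between different states.

- At leading order $g=2\langle J/\psi|e^{-im\mathbf u\cdot\mathbf r}|B_c\rangle$. Closure turns the left side of (8) for $A^j$ into $2m\langle J/\psi|r^ie^{-im\mathbf u\cdot\mathbf r}|B_c\rangle\delta^{aj}=ig'u^i\delta^{aj}$. This equals the right side.
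- At zero recoil, the left side for $A^0$ is $(1+m/m_b)\langle J/\psi|r^ip^a|B_c\rangle$. Expanding the S-wave amplitude to first order in $\mathbf u$ shows that this is $if\delta^{ia}$, which again equals the right side. This tests the sign and size of the contact term.

## 3 Numerical Analysis for Form Factors

**Dipole matrix elements.** The E1 widths through $O(v^2)$ are given in [19]. The wave function corrections and the spin–orbit term of (4) are already part of $R_X$. What remains is retardation and the magnetic coupling:

$$\Gamma(X\to S\gamma)=\frac49\alpha e_c^2k_\gamma^3R_X^2\Big[1-\frac{k_\gamma}{6m}-\frac{k_\gamma^2}{60}\frac{I_5}{I_3}-\lambda_X\frac{k_\gamma}{2m}\Big].\tag{13}$$

Here $e_c=2/3$, and $\lambda_X=-2,-1,1,0$ for $\chi_{c0},\chi_{c1},\chi_{c2},h_c$. The $I_n$ are radial overlaps weighted with $r^n$. I take $m=M_{J/\psi}/2$ and the oscillator value $I_5/I_3=6\ \mathrm{GeV}^{-2}$. The latter term changes $R_X$ by less than 2%.

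**Table 2.** Dipole inputs. The $\chi_{cJ}$ widths are experimental [20] and the $h_c$ width is from the lattice [21].

| $X$ | $M_X$ (GeV) | $k_\gamma$ (GeV) | $\Gamma_\gamma$ (keV) | bracket in (13) | $R_X$ (GeV$^{-1}$) | $N_X$ |
|---|---|---|---|---|---|---|
| $\chi_{c0}$ | 3.4147 | 0.303 | 151(10) | 1.154 | 1.81 | 0.562 |
| $\chi_{c1}$ | 3.5107 | 0.389 | 288(16) | 1.069 | 1.78 | 0.554 |
| $\chi_{c2}$ | 3.5562 | 0.430 | 374(20) | 0.797 | 2.03 | 0.481 |
| $h_c$ | 3.5254 | 0.500 | 604(24) | 0.921 | 1.91 | 0.515 |

**S-wave form factors.** For $x=w-1\le0.2$, the lattice results of [1] are represented by (Appendix C)

$$\begin{aligned}g&=1.705-4.09x+6.2x^2-5.2x^3,& h_V&=1.471-4.38x+6.7x^2-5.7x^3,\\ f&=0.600-2.09x+1.8x^2-0.9x^3,& h_2&=-0.193-0.59x+0.7x^2 .\end{aligned}\tag{14}$$

There is no comparable lattice result for $\eta_c$. I use the spin symmetry relations $s=g$ and $f_\eta=f$, which hold through $O(v)$ (cf. [22]). The numbers for $h_c$ are therefore one order less accurate than the others.

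**Higher states.** This is the only place where model information matters. The E1 widths tabulated in [23] correspond to $R_{2P}/R_{1P}\approx0.18$ and $R_{3P}/R_{1P}\approx0.08$ for $\chi_{c2}$. They give $\varepsilon\approx0.22$, which I use for all four states.

I also assume $\eta_X\le1$, meaning that the 1P state carries at least half the strength in its channel at given $w$. The quark model of [6] supports this. Its 2P rates are 2–16% of the 1P rates, and phase space accounts for only a factor of about three.

Appendix B shows that, at leading order and for a class of potentials including the Cornell potential, $\delta a_X$ has the same sign as $a_X$. Accordingly, all entries of Table 1 are divided by $1+\rho$, with

$$\rho=0.11\pm0.11 .\tag{15}$$

Using the same $\rho$ for the subleading terms is an estimate and is not covered by that proof.

**A test of the radial tower.** Equation (11) constrains any calculation that includes excited states, with no assumption on $\eta_X$ or on signs. The tensor form factor $f_{T_0}$ of [3] is $\sqrt{2MM_X}\,a_A/[(M+M_X)u]$. At $w=1$ the sum rule requires a weighted sum of about $1.3$ over the tower. The exponential fits of [3] give $|f^n_{T_0}|\approx0.28,\,0.28,\,0.12$ for $n=1,2,3$. With the weights $1,\,0.2,\,0.1$ these supply at most $0.35$. The LCSR tensor form factors thus fall short by a factor of nearly four.

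## 4 Semileptonic Decay Rates

Let $r_X=M_X/M$, $\hat q^2=q^2/M^2$ and $y=m_l^2/q^2$. The differential rate is

$$\frac{d\Gamma}{dw}=\frac{G_F^2|V_{cb}|^2M^2M_X^3}{48\pi^3}\,u\,(1-y)^2\Big\{\Big(1+\frac y2\Big)F+\frac{3y}{2}\big[(w-r_X)a_t-ua_z\big]^2\Big\},\tag{16}$$

$$F=\big[ua_t-(w-r_X)a_z\big]^2+2\hat q^2\big(a_A^2+a_V^2\big).\tag{17}$$

The integrands are smooth enough for two-point Gaussian quadrature, so every number below can be checked by hand. For light leptons,

$$\int uF\,dw\simeq x_m^{3/2}\sum_{k=1,2}c_k\sqrt{2+x_k}\;F(x_k),\qquad x_m=\frac{(1-r_X)^2}{2r_X},\tag{18}$$

with $x_k/x_m=0.2899,\ 0.8212$ and $c_k=0.2776,\ 0.3891$. For $\tau$, the weight is $\sqrt t\,(1-t)^2$ on the allowed range of $x$, with nodes $0.1772,\ 0.5921$ and weights $0.0950,\ 0.0574$.

Applied to $J/\psi$, equations (16)–(18) give $\Gamma/|V_{cb}|^2=11.4\times10^{-12}$ GeV. The published value is $11.36(81)\times10^{-12}$ GeV [1].

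Table 3 lists the P-wave results, with $M=6.2745$ GeV, $|V_{cb}|=0.041$ and $\tau_{B_c}=0.51$ ps.

**Table 3.** Quadrature values (with $N_X=1$), branching ratios for $\rho=0$, and estimated relative errors.

| $X$ | $F(x_1)$ | $F(x_2)$ | $\int uF\,dw$ | $\mathcal B_{\rho=0}$ (%) | lattice | contact term | $\rho$ | other |
|---|---|---|---|---|---|---|---|---|
| $\chi_{c0}$ | 0.207 | 0.365 | 0.0242 | 0.143 | 40% | 24% | 20% | 15% |
| $\chi_{c1}$ | 0.383 | 0.164 | 0.0177 | 0.111 | 22% | 26% | 20% | 15% |
| $\chi_{c2}$ | 0.688 | 0.843 | 0.0507 | 0.247 | 20% | 3% | 20% | 15% |
| $h_c$ | 0.351 | 0.557 | 0.0322 | 0.175 | 30% | 22% | 20% | 43% |

The errors are obtained as follows.

- The lattice column is a rough estimate from the quoted coefficient errors, without the full covariance matrix. It corresponds to about 7% on $g'$ and $h_V$, 17% on $A_2$, and $\pm0.3$ on $h_2$.
- The contact term in (8) is varied by 10% to represent its $O(\alpha_s)$ and $O(v^2)$ corrections. It nearly cancels for $\chi_{c2}$, which makes this the cleanest channel.
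- The last column covers the errors of $R_X$ and the remaining higher orders. For $h_c$ it includes 40% for spin symmetry breaking.

Adding these in quadrature gives Table 4.

**Table 4.** Branching ratios (in %) for $l=e,\mu$, and the ratio of $\tau$ to light lepton rates. The earlier values are those compiled in [3], which uses $\tau_{B_c}=0.46$ ps.

| $X$ | This work | LCSR [3] | [4] | [6] | [7] | [8] | $\tau/l$, this work |
|---|---|---|---|---|---|---|---|
| $\chi_{c0}$ | $0.12\pm0.06$ | 0.114 | 0.182 | 0.087 | 0.180 | 0.110 | 0.10 |
| $\chi_{c1}$ | $0.09\pm0.04$ | 0.080 | 0.146 | 0.082 | 0.098 | 0.066 | 0.095 |
| $\chi_{c2}$ | $0.20\pm0.06$ | 0.026 | – | 0.160 | 0.200 | 0.130 | 0.053 |
| $h_c$ | $0.14\pm0.09$ | 0.077 | 0.142 | 0.096 | 0.310 | 0.170 | 0.085 |

For $\chi_{c2}$ the sum rule agrees with the quark models and disfavours the LCSR value. In the $\tau/l$ ratios $N_X$ and a constant $\rho$ cancel, and I estimate the remaining uncertainty at roughly 20%. The ratio for $\chi_{c0}$ lies well below the value $0.185(3)$ of [10].

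The result can be compared with nonleptonic data if factorization is assumed. The rate for $B_c\to X\pi$ is then proportional to $M_X^2uF$ at $q^2\simeq0$. At that point $F=0.708\,N_X^2$ and $u=0.599$ for $\chi_{c2}$, while $F=0.265$ and $u=0.766$ for $J/\psi$. The ratio is $0.64$ for $\rho=0$. With (15),

$$\frac{\mathcal B(B_c\to\chi_{c2}\pi)}{\mathcal B(B_c\to J/\psi\pi)}=0.52\pm0.18 .\tag{19}$$

LHCb measures $0.37\pm0.06$ [24], in agreement within errors. The cancellation in $wh_V-g$ gives a $\chi_{c1}\pi$ to $\chi_{c2}\pi$ ratio of a few percent, consistent with the LHCb limit of $0.49$. No $B_c\to$ P-wave data were used as input.

## 5 Conclusions

Equation (11) and Table 1 express all fourteen $B_c\to1P$ form factors through S-wave form factors and four E1 widths. The relation includes the tree-level corrections of orders $v$ and $v^2$, and the higher states enter through the remainder bounded in (12). It fixes the normalization and recoil dependence that spin symmetry leaves open. It also replaces the distribution amplitudes and auxiliary parameters of the LCSR approach by lattice and experimental input.

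The numerical errors are estimates, and the remainder relies on a model value of $\varepsilon$ and on the assumption $\eta_X\le1$. For $\chi_{c0}$, $\chi_{c1}$ and $h_c$ the errors are still comparable to the spread among models. They can be reduced with the updated form factors of [2], a lattice calculation of $B_c\to\eta_c$, and the one-loop contact term.

No numbers are given here for the 2P and 3P states. Equation (8) also holds for $S=\psi(2S)$. The two sum rules together would determine the 2P amplitudes, up to a similar remainder, once the $B_c\to\psi(2S)$ form factors and the 2P dipole matrix elements are known.

## Appendix A: Formulae for form factors

To first order in $\mathbf u'$, the $J/\psi$ polarization vector is $(u'^a,\delta^{ja})$. The form factors are evaluated at $w-\mathbf u\cdot\mathbf u'$, while explicit factors of $w$ stay fixed. With $h_3=h_{A_3}$, the covariant amplitudes become

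$$\begin{aligned}A^0&=g\,u'^a+(wh_2+h_3)(u^a-wu'^a),& A^j&=g\,\delta^{aj}+(h_2u^j+h_3u'^j)(u^a-wu'^a),\\ V^0&=ih_V\epsilon^{jka}u'^ju^k,& V^j&=ih_V\epsilon^{jka}(u^k-wu'^k).\end{aligned}$$

The sign convention is the one in which $h_V=h_{A_1}$ in the heavy quark limit. Multiplying $\Gamma$ by $\alpha^i$ acts as

$$V^0\to V^i,\quad A^0\to A^i,\quad V^j\to\delta^{ij}V^0+i\epsilon^{ijk}A^k,\quad A^j\to\delta^{ij}A^0+i\epsilon^{ijk}V^k .$$

Differentiating and subtracting as in (8) gives

$$\begin{aligned}\Delta^{ia}[V^0]&=0,\\ \Delta^{ia}[A^0]&=-wf\,\delta^{ia}-f'u^iu^a,\\ \Delta^{ia}[V^j]&=-ih_V'\,u^i\epsilon^{jka}u^k+i(wh_V-g)\,\epsilon^{ija}-ih_2\,\epsilon^{ijk}u^ku^a,\\ \Delta^{ia}[A^j]&=-(g'-h_V)u^i\delta^{aj}-h_2'u^iu^ju^a-wh_2\,\delta^{ij}u^a-(wh_2+h_V)u^j\delta^{ia}.\end{aligned}$$

For $\eta_c$ the amplitudes are $V^0=wf_\eta+b_\eta$ and $V^j=f_\eta u^j+b_\eta u'^j$, with $b_\eta=s-wf_\eta$ at $\mathbf u'=0$. The axial amplitudes vanish. Hence

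$$\Delta^i[V^0]=-s'u^i,\quad \Delta^i[V^j]=-wf_\eta\delta^{ij}-f_\eta'u^iu^j,\quad \Delta^i[A^0]=0,\quad \Delta^i[A^j]=-if_\eta\,\epsilon^{ijk}u^k .$$

Table 1 follows by contraction. For $\chi_{c2}$ the tensors are $\mathrm{diag}(-1,-1,2)/\sqrt6$, $(\hat x\hat z+\hat z\hat x)/\sqrt2$ and $(\hat y\hat z+\hat z\hat y)/\sqrt2$. For $\chi_{c1}$ and $h_c$, $\mathbf e$ is taken along the three axes.

## Appendix B: Sign of the remainder

This appendix works at leading order, with a flavour-independent confining potential $V(r)=U(r^2)$ such that $U'$ is completely monotone. The Cornell, logarithmic and linear potentials are examples. Comparison arguments of the kind used here are standard [25].

Let $\phi_0,\phi_1,\phi_B$ be the positive, normalized reduced radial functions of the charmonium 1S and 1P states and of the $B_c$. Let $\mu<\mu_B$ be the reduced masses, $k=mu$, and $R=\int r\phi_0\phi_1\,dr$. Up to a common factor, closure gives

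$$a_X=\int\phi_1\phi_B\,j_1(kr)\,dr,\qquad \delta a_X=\frac1R\int(r\phi_0-R\phi_1)\,\phi_B\,j_1(kr)\,dr .$$

Let $r_0$ be a point where $r\phi_0=R\phi_1$. **Claim:** if $kr_0\le4$, then $\delta a_X\ge0$.

*Step 1.* The function $\xi=-\frac1r\frac{d}{dr}\ln(\phi_0/r)$ is non-increasing.

The function $e^{-tU}$ is completely monotone in $r^2$, so it is a positive mixture of Gaussians. Such mixtures are preserved by multiplication and by the free heat kernel. By the Trotter formula, $e^{-tH}$ maps a Gaussian to such a mixture. Letting $t\to\infty$ shows that $\phi_0/r$ is one as well. A singularity of $V$ at the origin is handled by replacing $r^2$ with $r^2+\delta^2$ in $U$ and letting $\delta\to0$. A positive mixture of Gaussians is log-convex in $r^2$, which is the assertion.

*Step 2.* Suppose $y_1,y_2>0$ vanish at the origin, decay at infinity, and have $y_1''/y_1-y_2''/y_2$ non-decreasing. Then $y_1/y_2$ is non-increasing.

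The Wronskian $W=y_1'y_2-y_1y_2'$ vanishes at both ends. Its derivative changes sign at most once, from negative to positive. Hence $W\le0$.

For the pair $(\phi_B,\phi_0)$ the difference is $2(\mu_B-\mu)V$ plus a constant. For $(r\phi_0,\phi_1)$ it is $2\mu(E_{1P}-E_{1S})-2\xi$. Both are non-decreasing. So $\phi_B/\phi_0$ and $P=r\phi_0/\phi_1$ are non-increasing.

*Step 3.* Put $Q=(\phi_B/\phi_0)\,P\,j_1(kr)/r$. Since $\int\phi_1^2(P-R)\,dr=0$,

$$R\,\delta a_X=\int\phi_1^2\,(P-R)\,\big[Q(r)-Q(r_0)\big]\,dr .$$

The function $j_1(z)/z$ is positive and decreasing up to $z=4.49$, and is negative from there to $z=7.72$. Beyond that it is at most $\sqrt{1+z^2}/z^3<0.018$, whereas $j_1(4)/4=0.029$. For $kr_0\le4$, therefore, $Q-Q(r_0)$ is non-negative for $r<r_0$ and non-positive for $r>r_0$. The same is true of $P-R$. The integrand is non-negative, which proves the claim.

In the physical region $k\le1$ GeV, so the condition holds for $r_0\lesssim0.8$ fm. The crossing point is expected near the size of the 1P state, about 0.6 fm. The sum $a_X+\delta a_X$ is proportional to $-g'$, which is positive in (14). With (12) and $\varepsilon\eta<1$, it follows that $a_X>0$ and $0\le\delta a_X/a_X\le\varepsilon\eta$.

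## Appendix C: Fit Parameters

Ref. [1] writes each form factor as $\sum_na_nz^n/\prod_pz(q^2,M_p^2)$, where

$$z(q^2,t_0)=\frac{\sqrt{t_+-q^2}-\sqrt{t_+-t_0}}{\sqrt{t_+-q^2}+\sqrt{t_+-t_0}},\qquad z=z\big(q^2,(M-M_{J/\psi})^2\big),\qquad t_+=(7.29\ \mathrm{GeV})^2 .$$

| | $a_0$ | $a_1$ | $a_2$ | $a_3$ | $M_p$ (GeV) |
|---|---|---|---|---|---|
| $A_0$ | 0.1006(37) | −0.731(72) | 0.30 | −0.02 | 6.275, 6.872, 7.25 |
| $A_1$ | 0.0553(19) | −0.266(40) | 0.31 | 0.11 | 6.745, 6.75, 7.15, 7.15 |
| $A_2$ | 0.0511(91) | −0.22(19) | −0.36 | −0.05 | as for $A_1$ |
| $V$ | 0.1057(55) | −0.746(92) | 0.10 | 0.006 | 6.335, 6.926, 7.02, 7.28 |

The errors of $a_2$ and $a_3$ are of order one. With $\hat r=M_{J/\psi}/M$, the conversion is

$$g=\frac{1+\hat r}{\sqrt{\hat r}}A_1,\qquad h_V=\frac{2\sqrt{\hat r}}{1+\hat r}V,\qquad \tilde A_2=\frac{2\sqrt{\hat r}}{1+\hat r}A_2,$$

$$h_2=\frac{g-2\sqrt{\hat r}A_0-(w-\hat r)\tilde A_2}{1-2\hat rw+\hat r^2},\qquad f=\tilde A_2+(w-\hat r)h_2 .$$

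The numerator of $h_2$ must vanish at $q^2=0$. Rounding leaves a residue of $1.5\times10^{-4}$ there, which is subtracted. Equation (14) interpolates the following values.

| $w$ | 1.00 | 1.10 | 1.20 | 1.26 |
|---|---|---|---|---|
| $g$ | 1.705 | 1.354 | 1.095 | 0.972 |
| $h_V$ | 1.471 | 1.094 | 0.816 | 0.684 |
| $\tilde A_2$ | 0.697 | 0.557 | 0.447 | 0.393 |
| $h_2$ | −0.193 | −0.245 | −0.284 | – |

## References

[1] J. Harrison, C. T. H. Davies and A. Lytle (HPQCD), arXiv:2007.06957 and arXiv:2007.06956.

[2] J. Harrison (HPQCD), arXiv:2503.15090.

[3] T. Akan, E. Cincioglu, A. Ozpineci and A. Tegmen, arXiv:2203.07729.

[4] K. Azizi, H. Sundu and M. Bayar, Phys. Rev. D 79 (2009) 116001.

[5] J. Lu, D.-Y. Chen, G.-L. Yu, Z.-G. Wang and B. Wu, arXiv:2501.15534.

[6] D. Ebert, R. N. Faustov and V. O. Galkin, Phys. Rev. D 82 (2010) 034019.

[7] M. A. Ivanov, J. G. Körner and P. Santorelli, Phys. Rev. D 73 (2006) 054024.

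[8] E. Hernández, J. Nieves and J. M. Verde-Velasco, Phys. Rev. D 74 (2006) 074008.

[9] S.-H. Zhang et al., arXiv:2608.04693.

[10] A. Biswas, S. Nandi and S. Sahoo, arXiv:2607.05527.

[11] R. Zhu, arXiv:1710.07011.

[12] P. Colangelo, F. De Fazio, F. Loparco, N. Losacco and M. Novoa-Brunet, arXiv:2208.13398.

[13] N. Cabibbo and L. A. Radicati, Phys. Lett. 19 (1966) 697.

[14] N. Isgur and M. B. Wise, Phys. Rev. D 43 (1991) 819; N. Uraltsev, Phys. Lett. B 501 (2001) 86; A. Le Yaouanc, L. Oliver and J.-C. Raynal, Phys. Rev. D 67 (2003) 114009.

[15] T. J. Deal and S. Fallieros, Phys. Rev. C 7 (1973) 1709.

[16] G. T. Bodwin, E. Braaten and G. P. Lepage, Phys. Rev. D 51 (1995) 1125.

[17] L. L. Foldy and S. A. Wouthuysen, Phys. Rev. 78 (1950) 29.

[18] N. Brambilla, D. Gromes and A. Vairo, Phys. Lett. B 576 (2003) 314.

[19] N. Brambilla, P. Pietrulewicz and A. Vairo, arXiv:1203.3020.

[20] P. A. Zyla et al. (Particle Data Group), PTEP 2020 (2020) 083C01.

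[21] D. Bečirević et al., arXiv:2504.16807.

[22] E. Jenkins, M. Luke, A. V. Manohar and M. J. Savage, Nucl. Phys. B 390 (1993) 463; P. Colangelo et al., arXiv:2205.08933.

[23] T. Barnes, S. Godfrey and E. S. Swanson, Phys. Rev. D 72 (2005) 054026.

[24] R. Aaij et al. (LHCb), arXiv:2312.12987.

[25] H. Grosse and A. Martin, *Particle Physics and the Schrödinger Equation*, Cambridge University Press (1997).
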